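\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\spn}[1]{\langle #1\rangle}
\begin{document}

\title[Half-turn symmetric rigidity]{Half-turn symmetric rigidity in the $\ell^1$ and $\ell^\infty$-plane: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kitson, Nixon and Schulze characterised the graphs that have a symmetrically isostatic placement with half-turn symmetry in the $\ell^1$ or $\ell^\infty$-plane, both by sparsity counts and by an inductive construction. We give a short proof of the whole characterisation. The placement is obtained directly from the counts, without induction, by averaging the rigidity determinant over an explicit family of placements. The construction of $(2,2,0)$-gain-tight graphs is derived separately, by counting edges in linear subspaces.
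\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A bar-joint framework is a graph whose vertices are placed in a normed space and whose edges must keep their lengths. A basic problem is to decide from the graph alone whether some placement is rigid. The usual method, familiar from Laman's theorem \cite{Lam}, is to generate all graphs satisfying the necessary counts by local moves and then to show that each move preserves rigidity. It has been carried over to non-Euclidean planes \cite{KP,Dew} and to symmetric frameworks \cite{JKT,NS}. The $\ell^1$ and $\ell^\infty$-planes have a difficulty of their own. There the rigidity matrix depends only on a $2$-colouring of the edges induced by the placement, so a bad placement cannot be repaired by perturbing it.

In this article we reprove the main theorem of Kitson, Nixon and Schulze \cite[Theorem 4.3]{KNS}. It says that three properties of a $\bZ_2$-symmetric graph are equivalent: having a symmetrically isostatic half-turn placement in such a plane, having a $(2,2,0)$-gain-tight quotient, and having a quotient that can be built from eight base graphs by fourteen types of move. In \cite{KNS} the construction is obtained by a long case analysis, and the placement is then built move by move. The closest other work is that of Clinch and Kitson \cite{CK}, who realise any prescribed decomposition of a graph into two spanning trees, again by induction. Reflections are treated in \cite{KS}, and periodic frameworks in \cite{EKS}.

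In Sect.~\ref{s:frameworks} we regard the edges of a gain graph as vectors, following Zaslavsky \cite{Zas}, and express both sparsity and rigidity in these terms.

In Sect.~\ref{s:construction} we prove the inductive construction (Theorem~\ref{t:construction}), with the base graphs and moves of \cite{KNS}. The treatment of vertices of degree $3$ is the standard one, and the idea of growing a sequence of triangles from a $K_4$ comes from Nixon and Owen \cite{NO} and \cite{KNS}. There are three savings. Counting in subspaces removes the need to track gains along paths. A single degree count reduces the problem to graphs with no proper tight subgraph. In the $4$-regular case it is enough to examine one well-chosen vertex.

In Sect.~\ref{s:placements} we prove the characterisation (Theorem~\ref{t:main}) and its anti-symmetric companion (Theorem~\ref{t:anti}). The passage from counts to placements does not use Sect.~\ref{s:construction}. We expand the rigidity determinant over pairs of complementary bases, as Whiteley does in \cite{Whi}, and isolate one coefficient, in the spirit of Alon's Combinatorial Nullstellensatz \cite{Alon}. The new ingredient is Lemma~\ref{l:signs}, which shows that this can be done using only colourings that come from placements. No result of \cite{KNS} is used.

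\section{Symmetric frameworks and sparse families of vectors}\label{s:frameworks}

\subsection{Gain graphs}
A \emph{$\bZ_2$-symmetric graph} $(G,\theta)$ is a finite simple graph with an action $\theta$ of $\bZ_2=\{1,-1\}$ that is free on the vertices. We write $-a$ for $\theta(-1)a$. Fix a set $V_0$ of representatives of the vertex orbits. The \emph{gain graph} $G_0=(V_0,E_0)$ has an edge of \emph{gain} $\gamma$ between $u,v\in V_0$ for each orbit of edges of $G$ of the form $\{u,\gamma v\}$. Gain graphs are thus the multigraphs labelled by $\pm1$ in which loops have gain $-1$ and no two edges have the same ends and the same gain. A change of representatives is called \emph{switching}, and we do not distinguish gain graphs that differ by switching. A subgraph is \emph{balanced} if it can be switched so that all its gains are $1$, or equivalently if the gains on each cycle have product $1$. A loop contributes $2$ to the degree of its vertex.

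We take $V_0$ as the standard basis of $\bR^{V_0}$, so that the vertices of $G$ are the vectors in $\pm V_0$. For distinct vertices $a,b$ of $G$, adjacent or not, $ab$ denotes the orbit of the pair $\{a,b\}$. We identify it with the vector $a-b$, whose sign is immaterial and is fixed arbitrarily. A loop is the case $b=-a$. Note that $ab\neq ac$ when $b\neq c$, and that \emph{distinct orbits give non-proportional vectors}.

For an edge $e=u-\gamma v$ with $u,v\in V_0$ we also put $\bar e=u-v$. This vector lies in the space $\bar W\subset\bR^{V_0}$ of vectors with coordinate sum $0$.

\subsection{Gain-sparsity}

\begin{definition}
Let $m\in\{0,2\}$. A gain graph is \emph{$(2,2,m)$-gain-tight} if $|E_0|=2|V_0|-m$, every nonempty $F\subseteq E_0$ satisfies $|F|\le 2|V(F)|-m$, and every nonempty balanced $F$ satisfies $|F|\le 2|V(F)|-2$.
\end{definition}

Let $E$ be a finite family of vectors, possibly with repetitions, in a finite dimensional real space $W$. The \emph{slack} of a subspace $S$ is
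\[
\delta(S)=2\dim S-|E\cap S|,
\]
and $S$ is \emph{critical} if $\delta(S)=0$. The family is \emph{sparse} if every subspace has non-negative slack, and \emph{tight} if in addition $W$ is critical. Linear spans are written $\spn{\cdot}$.

\begin{lemma}\label{l:counts}
A gain graph is $(2,2,0)$-gain-tight if and only if $E_0$ is tight in $\bR^{V_0}$. It is $(2,2,2)$-gain-tight if and only if $(\bar e)_{e\in E_0}$ is tight in $\bar W$.
\end{lemma}

\begin{proof}
Sparsity means that $|F|\le2\dim\spn{F}$ for all $F\subseteq E_0$. Both sides are additive over components, so let $F$ be connected. A functional on $\bR^{V(F)}$ that vanishes on $F$ is determined by its value at one vertex, and a nonzero one exists exactly when $F$ is balanced. Hence $\dim\spn{F}$ is $|V(F)|-1$ if $F$ is balanced and $|V(F)|$ otherwise. For the vectors $\bar e$ the dimension is always $|V(F)|-1$.
\end{proof}

\subsection{Symmetric frameworks}
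Give $\bR^2$ a norm whose unit ball is a quadrilateral. The ball is then a parallelogram, so we may choose coordinates in which the norm is $\ell^1$. A \emph{half-turn placement} of $(G,\theta)$ is an injective map $p:V(G)\to\bR^2$ with $p(-a)=-p(a)$. These are the $\mathcal C_2$-symmetric realisations of \cite{KNS}, the representation being $\tau(-1)=-I$. The placement is \emph{well-positioned} if the map sending a configuration to its list of edge lengths is differentiable at $p$.

Let $j\in\{0,1\}$. The differential sends velocities $q:V(G)\to\bR^2$ with $q(-a)=(-1)^{j+1}q(a)$ to functions $y$ on $E(G)$ with $y(\{-a,-b\})=(-1)^jy(\{a,b\})$. The placement is \emph{$\chi_j$-symmetrically isostatic} if the map between these two spaces is onto and its kernel contains only trivial infinitesimal flexes. For a polyhedral norm the trivial flexes are the constant velocities \cite[Lemma 2.5]{KP}.

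We extend $p$ linearly to $\bR^{V_0}$ and write $p=(\alpha,\beta)$, where $\alpha$ and $\beta$ are linear functionals. Put
\[
\sigma_e=\sgn\bigl(\alpha(e)\beta(e)\bigr),\qquad e\in E_0 .
\]
These signs are the framework colours of \cite{KP,KNS}.

\begin{lemma}\label{l:matrix}
A half-turn placement is well-positioned if and only if no $\sigma_e$ is zero. In that case the following hold.
\begin{enumerate}[(a)]
\item It is $\chi_0$-symmetrically isostatic if and only if the vectors $(e,\sigma_ee)$, $e\in E_0$, form a basis of $\bR^{V_0}\oplus\bR^{V_0}$.
\item If $G_0$ has no loops, it is $\chi_1$-symmetrically isostatic if and only if the vectors $(\bar e,\sigma_e\bar e)$, $e\in E_0$, form a basis of $\bar W\oplus\bar W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The edges in the orbit $e$ have length $|\alpha(e)|+|\beta(e)|$, which gives the first claim. For either $j$, a symmetric velocity is determined by its values on $V_0$, and so by a pair of functionals $(\xi,\eta)$ on $\bR^{V_0}$.

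For $j=0$ the length of $e$ has derivative $\pm(\xi(e)+\sigma_e\eta(e))$, and the only constant symmetric velocity is $0$. For $j=1$ the derivative is $\pm(\xi(\bar e)+\sigma_e\eta(\bar e))$, and the constant velocities are those for which $\xi$ and $\eta$ vanish on $\bar W$. In both (a) and (b) the target space has one coordinate for each $e\in E_0$.
\end{proof}

\section{Constructing $(2,2,0)$-gain-tight graphs}\label{s:construction}

In this section a \emph{tight} graph is a $(2,2,0)$-gain-tight gain graph, and slack refers to the family $E_0$ in $\bR^{V_0}$. We write $W_v=\bR^{V_0\setminus\{v\}}$.

\subsection{Base graphs}
The eight \emph{base graphs} of \cite[Figure 1]{KNS}, all visibly tight, are the following.
\begin{itemize}
\item $2K_2^1$: a double edge with a loop at each end.
\item $K_3^1$: a balanced triangle with a loop at each vertex.
\item $R$: a triangle with a loop at one vertex and both sides at that vertex doubled.
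\item The five graphs $K_4^{++}$: a $K_4$ with gains $1$, together with two edges of gain $-1$, which may be loops.
\end{itemize}

\subsection{Preliminaries}
For any family $E$ in $W$ and any subspaces $S,S'$, the dimension formula gives
\begin{equation}\label{e:sub}
\delta(S+S')+\delta(S\cap S')\le\delta(S)+\delta(S').
\end{equation}
So in a sparse family, sums and intersections of critical subspaces are critical. We shall often use two further consequences of sparsity. Enlarging a critical subspace by $k$ dimensions gains at most $2k$ members. Passing to a hyperplane of a critical subspace loses at least two members. In particular, a critical subspace that contains one edge at a vertex contains a second.

\begin{lemma}\label{l:quotient}
Suppose $\delta(S)=0$. Then $E$ is sparse if and only if $E\cap S$ is sparse and the image of $E\setminus S$ in $W/S$ is sparse.
\end{lemma}

\begin{proof}
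The slack of $(S'+S)/S$ for the image equals $\delta(S'+S)$, which proves necessity. Sufficiency follows because $\delta(S')\ge\delta(S'\cap S)+\delta(S'+S)$ by \eqref{e:sub}.
\end{proof}

\begin{lemma}\label{l:triangle}
Let $e,f,g\in E$ be pairwise non-proportional and span a plane, and let $E'$ be the image of $E\setminus\{e,f\}$ in $W/\spn{e}$. If $E'$ is sparse then so is $E$. If $E$ is sparse and every critical subspace containing $e$ contains $f$, then $E'$ is sparse.
\end{lemma}

\begin{proof}
Let $e\in S$. The slack of $S/\spn{e}$ for $E'$ is $\delta(S)$ if $f\in S$, and $\delta(S)-1$ otherwise. This proves the second claim, and the first for such $S$.

Now let $e\notin S$, so that $S$ contains at most one of $f,g$. Then $(S+\spn e)/\spn e$ has the same dimension as $S$, and it contains at least $|E\cap S|$ members of $E'$, with $g$ standing in for $f$ if necessary.
\end{proof}

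\subsection{Henneberg-type operations}
To \emph{subdivide} an edge $ab$ by a new vertex $v$ is to replace it by $va$ and $vb$. The following moves are allowed whenever the result is a gain graph.
\begin{itemize}
\item \emph{H1.} Add a new vertex with two edges, one of which may be a loop.
\item \emph{H2.} Subdivide an edge by a new vertex $v$, and add a third edge at $v$, which may be a loop.
\item \emph{H3.} Subdivide two edges by the same new vertex.
\item \emph{Vertex-to-$K_4$.} Replace a vertex by a $K_4$ with gains $1$, and reattach each end of an edge at that vertex to some vertex of the $K_4$, keeping all gains.
\item \emph{Vertex splitting.} Choose a non-loop edge $v_1v_2$ and add a new vertex $v_0$. Transfer some of the other edges at $v_1$ to $v_0$, a loop being transferred whole. Add an edge $v_0v_1$ of gain $1$ and an edge $v_0v_2$ with the gain of $v_1v_2$.
\end{itemize}
Sorting the first three moves according to which ends coincide gives exactly the moves H1a--c, H2a--e and H3a--d of \cite{KNS}. As in \cite[Lemma 3.17]{KNS}, a vertex splitting may separate the two edges of a double edge.

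\begin{lemma}\label{l:moves}
Each move takes tight graphs to tight graphs.
\end{lemma}

\begin{proof}
Each move adds two edges per new vertex, so only sparsity is at issue. For vertex-to-$K_4$, apply Lemma~\ref{l:quotient} to the span of the $K_4$. For vertex splitting, apply Lemma~\ref{l:triangle} to the triangle $v_0v_1v_2$.

For H1, H2 and H3, let $v$ be the new vertex and let $S$ be a subspace. If $S\subseteq W_v$, then $S$ contains only old edges. Otherwise $S\cap W_v$ has dimension $\dim S-1$, and it contains each subdivided edge whose two halves lie in $S$. So the new graph has at most two more edges in $S$ than the old graph has in $S\cap W_v$.
\end{proof}

A \emph{reduction} of a tight graph is an inverse move whose result is a gain graph with a sparse edge set. The result is then tight. A tight graph is \emph{irreducible} if it has no reduction.

\subsection{Vertices of low degree}

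\begin{lemma}\label{l:low}
In an irreducible graph, a vertex $v$ of degree at most $3$ lies in a balanced $K_4$ or in a copy of $R$.
\end{lemma}

\begin{proof}
There are at least two edges at $v$, and if there are exactly two then deleting $v$ is a reduction. So $v$ has three non-loop edges $va,vb,vc$. Let $T$ be the largest critical subspace of $W_v$. Deleting $v$ and inserting $ab$ is a reduction unless $ab\in T$ or $ab\in E_0$, and likewise for $ac$ and $bc$.

Suppose $ab\in T$. Then $ac,bc\notin T$, since otherwise passing to $T+\spn{va}$ would gain the three edges at $v$. So $ac,bc\in E_0$, and passing from $T$ to $T+\spn{va,vc}$ gains five edges, which is impossible.

By symmetry, none of $ab,ac,bc$ lies in $T$, so all three are in $E_0$. With the edges at $v$ they form a balanced $K_4$ if $a,b,c$ lie in distinct orbits, and a copy of $R$ otherwise.
\end{proof}

\subsection{Contractions}
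An edge of a balanced triangle is \emph{blocked} if it has a parallel edge, or has loops at both ends, or lies in a second balanced triangle.

\begin{lemma}\label{l:blocked}
Let $e,f$ be two edges of a balanced triangle in an irreducible graph. If every critical subspace containing $e$ contains $f$, then $e$ is blocked.
\end{lemma}

\begin{proof}
Otherwise, switch so that $e$ has gain $1$, contract $e$ and delete $f$. This is an inverse vertex splitting and yields a gain graph, which is sparse by Lemma~\ref{l:triangle}.
\end{proof}

A \emph{block} of a tight graph is a nonempty set $X\subseteq V_0$ that induces $2|X|$ edges, that is, one for which $\bR^X$ is critical. An \emph{atom} is a minimal block. By \eqref{e:sub}, unions of blocks are blocks and distinct atoms are disjoint.

\begin{lemma}\label{l:K4}
Let $K$ be a balanced $K_4$ in an irreducible graph $G_0$. Then $V(K)$ is contained in an atom. If $V_0$ is an atom, then $G_0$ is a $K_4^{++}$.
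\end{lemma}

\begin{proof}
Starting from $K$, repeatedly adjoin a new vertex together with two edges that form a balanced triangle with an edge already chosen. Continue for as long as possible, call the result $H$, and switch so that its gains are $1$. As $H$ has $2|V(H)|-2$ edges, $\spn H$ is critical. Hence the other edges induced by $V(H)$, which we call \emph{chords}, have gain $-1$, and there are at most two of them. We claim that there are exactly two.

Suppose $H=K$. Then no outside vertex sends two edges of equal gain to $K$. If there were at most one chord, contracting $K$ would yield a gain graph, and this would be a reduction by Lemma~\ref{l:quotient}.

Suppose $H\ne K$, and let $z$ be the last vertex adjoined, with edges $zx$ and $zy$. If a critical subspace $S$ contains one of these edges, then the critical subspace $S\cap\spn H$ contains a second edge at $z$, which must be the other. So both are blocked, by Lemma~\ref{l:blocked}. Since $H$ cannot be extended, a second balanced triangle on $zx$ has its third vertex in $H$, and its other two sides are chords. Thus $zx$ is blocked by
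\begin{itemize}
\item a chord parallel to $zx$, or
\item loops at $z$ and $x$, or
\item two chords joining some third vertex $w$ to $z$ and to $x$,
\end{itemize}
and similarly for $zy$. In the second case nothing is left to block $zy$. In the third case $zy$ can be blocked only by a parallel chord, so $w=y$. The same holds with $x$ and $y$ exchanged. Therefore
\begin{equation}\label{e:chords}
\text{there are two chords, parallel to two sides of the triangle $xyz$.}
\end{equation}

This proves the claim, so $V(H)$ is a block and contains an atom $X$. We have $|X|\ge2$, and $X$ induces at least $2|X|-2$ edges of $H$. Every subgraph of $H$ that misses a vertex of $K$ has a vertex of degree at most $2$, namely its latest adjoined vertex, or any vertex if it lies in $K$. So if $V(K)\not\subseteq X$, deleting such vertices until two remain shows that $X$ induces at most $2|X|-3$ edges of $H$. Hence $V(K)\subseteq X$.

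Finally, let $V_0$ be an atom, so that $V_0=V(H)$. If $H=K$ then $G_0$ is a $K_4^{++}$. Otherwise \eqref{e:chords} shows that $G_0$ has no loops and that $z$ has only two neighbours. By Lemma~\ref{l:low}, $z$ does not have degree $3$, so it has double edges to both $x$ and $y$. Deleting $z$ and inserting loops at $x$ and $y$ is an inverse H3 move. Its result is $H-z$ with two loops, which is sparse by Lemma~\ref{l:quotient} applied to $\spn{H-z}$. This contradicts irreducibility.
\end{proof}

\begin{lemma}\label{l:atom}
If $G_0$ is connected and irreducible, then $V_0$ is an atom.
\end{lemma}

\begin{proof}
The vertex set of a copy of $R$ is an atom. So by Lemmas~\ref{l:low} and~\ref{l:K4}, the union $U$ of all atoms contains every vertex of degree at most $3$. As $U$ is a block, exactly $2|V_0\setminus U|$ edges meet $V_0\setminus U$. If $U\ne V_0$, then one of these edges also meets $U$, so the average degree on $V_0\setminus U$ is less than $4$, a contradiction. Thus the atoms partition $V_0$. Together they induce all $2|V_0|$ edges, so by connectedness there is only one.
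\end{proof}

\subsection{The 4-regular case}

\begin{lemma}\label{l:regular}
Let $G_0$ be irreducible and $4$-regular, with no balanced $K_4$, and suppose that $V_0$ is an atom. Then $G_0$ is $2K_2^1$ or $K_3^1$.
\end{lemma}

\begin{proof}
Suppose not. If $v\in V_0$ has no loop and its neighbours in $G$ are $a,b,c,d$, then an inverse H3 move at $v$ deletes $v$ and inserts one of the \emph{pairings} $\{ab,cd\}$, $\{ac,bd\}$, $\{ad,bc\}$. We first find such a vertex for which
\begin{equation}\label{e:pairings}
\text{each pairing contains a non-loop edge of $G_0$.}
\end{equation}

\smallskip\noindent\textbf{Case 1. Some subspace other than $0$ and $\bR^{V_0}$ is critical.}
Let $S$ be a minimal such subspace. It is spanned by the edges it contains. These form a subgraph $H$, which is connected by minimality and balanced because $V_0$ is an atom. Switch so that its gains are $1$.

A line contains at most one edge, so $\dim S\ge 2$. For $w\in V(H)$, the subspace $S\cap W_w$ is therefore nonzero and has slack $\deg_H(w)-2$. By minimality, $\deg_H(w)\ge3$. In particular, no vertex of $H$ carries a loop in $G_0$. Since $H$ has $2|V(H)|-2$ edges, some vertex $v$ has exactly three edges $va,vb,vc$ in $H$. Its fourth edge $vd$ is not in $S$.

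Delete $v$, insert $\{ab,cd\}$, and put $S'=S\cap W_v$. We have $ab\in S'$ and $cd\notin S'$. Before the move, $S'$ had slack $1$ and all its nonzero subspaces had positive slack. So it is now critical, and the edges in it are sparse. Moreover $W_v/S'\cong\bR^{V_0}/S$, and $cd$ has the same image there as $vd$. By Lemma~\ref{l:quotient}, used in both directions, the new family is sparse. As $G_0$ is irreducible, $ab$ or $cd$ is already in $E_0$. It has an end in $H$, so it is not a loop. The argument is symmetric in $a,b,c$, so \eqref{e:pairings} holds.

\smallskip\noindent\textbf{Case 2. Every subspace other than $0$ and $\bR^{V_0}$ has positive slack.}
Suppose some vertex $v$ has a loop, and let $va,vb$ be its other edges. Deleting $v$ and inserting $ab$ preserves sparsity, so $ab\in E_0$. If $b=-a$ we have found a $2K_2^1$. Otherwise $vab$ is a balanced triangle. By Lemma~\ref{l:blocked} both $va$ and $vb$ are blocked, which can only be by loops at $a$ and $b$, and we have found a $K_3^1$. As $V_0$ is an atom, this subgraph is all of $G_0$, contrary to assumption. So there are no loops.

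Let $v$ be any vertex. Adding $va$ to a subspace that contains all differences of $a,b,c,d$ brings in all four edges at $v$. Hence
\begin{equation}\label{e:all}
\delta(S)\ge2\quad\text{if $S\subseteq W_v$ contains all differences of $a,b,c,d$.}
\end{equation}
Call $S\subseteq W_v$ an \emph{obstacle} to a pairing if it contains both members and $\delta(S)\le1$. A pairing with no obstacle gives a sparse family.

If $v$ had two double edges, then by \eqref{e:all} the pairing into two loops would have no obstacle and would give a reduction. So it does not, and therefore no two of $a,b,c,d$ have the same sum as the other two. In particular, the two members of a pairing are distinct. By irreducibility, each pairing has an obstacle or contains an edge of $G_0$.

Suppose $S$ is an obstacle to $\{ad,bc\}$. If $S'$ were an obstacle to $\{ab,cd\}$, then $S\cap S'$ would contain $a-b+c-d\ne0$. By \eqref{e:sub} we would have $\delta(S+S')\le1$, contrary to \eqref{e:all}. So $\{ab,cd\}$ contains an edge of $G_0$, and by symmetry so does $\{ac,bd\}$. These two edges are distinct. Up to sign both are congruent to $a-b$ modulo $S$, and $a-b\notin S$ by \eqref{e:all}. Hence $\delta(S+\spn{a-b})\le1$, again contrary to \eqref{e:all}. So no pairing has an obstacle, and \eqref{e:pairings} holds.

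\smallskip\noindent\textbf{Conclusion.}
Three pairs from $\{a,b,c,d\}$, one from each pairing, form a triangle or a star. A triangle of non-loop edges would form a balanced $K_4$ with $v$. So, after relabelling, $ca,cb,cd$ are non-loop edges of $G_0$. Relabel $a,b,d$ so that $-a\notin\{b,d\}$.

The edge $va$ lies in the balanced triangle $vac$. It has no parallel edge, and $v$ has no loop. A second balanced triangle $vab$ or $vad$ would form a balanced $K_4$ with $c$. So $va$ is not blocked, and by Lemma~\ref{l:blocked} some critical subspace $S$ contains $va$ but not $vc$. It contains a second edge at $v$, say $vb$. Then passing to $S+\spn{vc}$ gains the three edges $cv,ca,cb$, a contradiction.
\end{proof}

\subsection{The construction theorem}

\begin{theorem}\label{t:construction}
The tight graphs are exactly those obtained from disjoint unions of base graphs by H1, H2, H3, vertex-to-$K_4$ and vertex splitting moves.
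\end{theorem}

\begin{proof}
Such graphs are tight by Lemma~\ref{l:moves}. The components of a tight graph are tight, so for the converse it suffices, by induction on $|V_0|$, to show that a connected irreducible graph $G_0$ is a base graph. By Lemma~\ref{l:atom}, $V_0$ is an atom. If $G_0$ contains a balanced $K_4$, apply Lemma~\ref{l:K4}. If it contains a copy of $R$, then $G_0=R$. Otherwise all degrees are at least $4$ by Lemma~\ref{l:low}, so $G_0$ is $4$-regular and Lemma~\ref{l:regular} applies.
\end{proof}

\section{Application to half-turn symmetric frameworks}\label{s:placements}

\subsection{Sign patterns}
Not every choice of signs $\sigma_e$ comes from a placement. The next lemma shows that enough of them do.

\begin{lemma}\label{l:signs}
Let $E$ be a finite set of nonzero, pairwise non-proportional vectors in a finite dimensional real space, and let $Z\subseteq E$ be a linearly independent set of size $k$. Let
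\[
D(\sigma)=\sum_{B\subseteq E,\ |B|=k}c_B\prod_{e\in B}\sigma_e
\]
be a real polynomial with $c_Z\neq0$. Then there are linear functionals $\alpha,\beta$, nonzero on every member of $E$, such that $D(\sigma)\ne0$ for $\sigma_e=\sgn(\alpha(e)\beta(e))$.
\end{lemma}

\begin{proof}
Extend $Z=\{z_1,\dots,z_k\}$ to a basis $z_1,\dots,z_n$. For $e=\sum_ie_iz_i\in E$, let $m(e)$ and $M(e)$ be the least and the greatest index $i$ with $e_i\ne0$. For $s,t\in\{1,-1\}^n$ and a large number $N$, define
\[
\alpha(z_i)=s_iN^{i},\qquad \beta(z_i)=t_iN^{-i}.
\]
The last nonzero coordinate of $e$ dominates $\alpha(e)$, and the first dominates $\beta(e)$. So both are nonzero, and
\[
\sigma_e=\sgn(e_{M(e)}e_{m(e)})\,s_{M(e)}\,t_{m(e)}.
\]
Now average $D(\sigma)\,s_1t_1\cdots s_kt_k$ over all $s$ and $t$. The term indexed by $B$ averages to zero unless each of $s_1,\dots,s_k,t_1,\dots,t_k$ occurs in $\prod_{e\in B}\sigma_e$. Since $|B|=k$, this requires both $M$ and $m$ to map $B$ bijectively onto $\{1,\dots,k\}$. In that case
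\[
\sum_{e\in B}\bigl(M(e)-m(e)\bigr)=0,
\]
so $M(e)=m(e)$ for every $e\in B$. Each $e\in B$ is then proportional to a member of $Z$, and hence equal to it. Thus only $B=Z$ contributes, and the average is $c_Z\ne0$. So $D(\sigma)\neq0$ for some $s$ and $t$.
\end{proof}

\subsection{Existence of isostatic placements}
We use the classical theorem of Horn \cite{Horn}, extended to matroids by Edmonds \cite{Edm}: \emph{a finite family of vectors can be partitioned into two linearly independent subfamilies if every subspace $S$ contains at most $2\dim S$ of its members.} In particular, a tight family is the disjoint union of two bases.

\begin{theorem}\label{t:main}
Give $\bR^2$ a norm whose unit ball is a quadrilateral. For a $\bZ_2$-symmetric graph $(G,\theta)$ with gain graph $G_0$, the following are equivalent.
\begin{enumerate}[(i)]
\item $(G,\theta)$ has a well-positioned, $\chi_0$-symmetrically isostatic half-turn placement.
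\item $G_0$ is $(2,2,0)$-gain-tight.
\item $G_0$ is obtained from a disjoint union of base graphs by H1a--c, H2a--e, H3a--d, vertex-to-$K_4$ and vertex splitting moves.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii) $\Leftrightarrow$ (iii) is Theorem~\ref{t:construction}.

(i) $\Rightarrow$ (ii). By Lemma~\ref{l:matrix}(a) the vectors $(e,\sigma_ee)$ form a basis, so $|E_0|=2|V_0|$. Those with $e$ in a subspace $S$ are independent and lie in $S\oplus S$, so $|E_0\cap S|\le2\dim S$. Now apply Lemma~\ref{l:counts}.

(ii) $\Rightarrow$ (i). By Lemma~\ref{l:counts} and Horn's theorem, there is a set $Z\subseteq E_0$ such that $Z$ and $E_0\setminus Z$ are both bases of $\bR^{V_0}$. Let $D(\sigma)$ be the determinant of the matrix with rows $(e,\sigma_ee)$, the $\sigma_e$ being indeterminates. Laplace expansion along the last $|V_0|$ columns gives
\[
D(\sigma)=\sum_{B\subseteq E_0,\ |B|=|V_0|}\pm\det(E_0\setminus B)\det(B)\prod_{e\in B}\sigma_e ,
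\]
and the coefficient for $B=Z$ is nonzero. The edges are pairwise non-proportional, so Lemma~\ref{l:signs} provides $p=(\alpha,\beta)$ with all $\sigma_e\neq0$ and $D(\sigma)\ne0$. A small perturbation of $\alpha$ makes $p$ injective on $\pm V_0$ and changes no $\sigma_e$. By Lemma~\ref{l:matrix}(a), this placement is as required.
\end{proof}

The same arguments give the anti-symmetric result \cite[Theorem 4.9]{KNS}. Here we assume, as in \cite[Sect.~2.6]{KNS}, that the action is also free on edges. This is needed because a loop puts no constraint on $\chi_1$-symmetric velocities.

\begin{theorem}\label{t:anti}
In the setting of Theorem~\ref{t:main}, suppose that $G_0$ has no loops. The following are equivalent.
\begin{enumerate}[(i)]
\item $(G,\theta)$ has a well-positioned, $\chi_1$-symmetrically isostatic half-turn placement.
\item $G_0$ is $(2,2,2)$-gain-tight.
\item $G_0$ is obtained from $K_1$ by H1 and H2 moves that involve no loops (H1a,b and H2a,b), vertex-to-$K_4$ moves and vertex splitting moves.
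\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Leftrightarrow$ (ii). Repeat the previous proof with the rows $(\bar e,\sigma_e\bar e)$ in $\bar W\oplus\bar W$, using Lemma~\ref{l:matrix}(b). Horn's theorem now partitions $E_0$ into two spanning trees. If $Z$ is one of them, then the vectors $e\in Z$ are independent in $\bR^{V_0}$. So Lemma~\ref{l:signs} applies to $E_0$ with $k=|V_0|-1$.

(ii) $\Leftrightarrow$ (iii). Measure slack by the vectors $\bar e$ in $\bar W$. The proof of Lemma~\ref{l:moves} shows that the listed moves preserve tightness. Conversely, suppose that a $(2,2,2)$-gain-tight graph other than $K_1$ has no reduction of the listed types. It has a vertex of degree at most $3$. The proof of Lemma~\ref{l:low} applies to this vertex, and it never inserts a loop, since a loop has $\bar e=0\in T$. As $R$ has a loop, we obtain a balanced $K_4$. Grow $H$ from it as in Lemma~\ref{l:K4}. The counts now allow no chords, so the argument there gives a reduction: contract $K$ if $H=K$, and the unblocked edge $zx$ otherwise. This is a contradiction, and (iii) follows by induction.
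\end{proof}

\section{Concluding remarks}

Adding and subtracting the two blocks of columns shows that $D(\sigma)\ne0$ exactly when both colour classes are bases. Lemma~\ref{l:signs} therefore realises some partition of the edges into two bases, though not necessarily the one we started from. For spanning trees of a simple graph, every partition can be realised \cite{CK}. For gain graphs this is false. In $2K_2^1$, with vertices $u$ and $v$, the two loops form one basis and the double edge forms another, but
\[
\alpha(u+v)\beta(u+v)+\alpha(u-v)\beta(u-v)=2\alpha(u)\beta(u)+2\alpha(v)\beta(v),
\]
so no placement gives the loops one sign and the double edge the other.

Taking all gains equal to $1$ in the proof of Theorem~\ref{t:anti}, (ii) $\Rightarrow$ (i), recovers without induction the result of Kitson and Power \cite{KP} that simple $(2,2)$-tight graphs have isostatic placements in the $\ell^1$-plane.

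Our argument treats one determinant at a time. It does not settle the question, raised in \cite{KNS}, of when a single half-turn placement can be rigid for $\chi_0$ and $\chi_1$ simultaneously.

\end{document}
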